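\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Chi}{{\bf 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ve}{\varepsilon}

\title{Sharp conversion of erasure correction into error correction
for approximate quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

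\begin{document}
\maketitle

\begin{abstract}
An exact quantum code corrects $t$ arbitrary errors as soon as it corrects
$2t$ erasures. This paper determines the form of this rule for approximate
codes. If any $s$ of the $n$ sites can be erased with infidelity $\delta$,
then, for $2t\le s$, a single decoder corrects all errors of weight $t$ with
infidelity at most $6\,(Cn/s)^{t}\sqrt{\delta}$. The constant $C$ is absolute,
so the bound does not involve the dimension of the sites or of the message.
Matching examples show that the guaranteed number of errors is asymptotically
$\frac12\min\{s,\ \ln(1/\delta)/\ln(n/s)\}$. It is also proved that an erasure
threshold implies an error threshold if the erasure infidelity decays
exponentially in $n$, and that no slower decay is sufficient. In particular,
there are qubit codes with the optimal erasure threshold $1/2$ and with no
threshold against dephasing.
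\end{abstract}

\vspace*{3mm}
\noindent{\sl Keywords}: Approximate quantum error correction; Erasures;
Robust risk; Unbiased estimation; Error threshold.

\vspace*{3mm}
\noindent{\sl AMS 2020 Subject Classifications}: 81P73, 81P45, 94B65

\newpage

\section{Introduction}\label{sec:In}

Consider $n$ quantum systems, called sites, with finite dimensional Hilbert
spaces $H_1,\ldots,H_n$, and put $H=H_1\otimes\cdots\otimes H_n$. A code is a
quantum channel $\cE$ from a finite dimensional message space $H_0$ into $H$.
It is a subspace code if $\cE(\rho)=J\rho J^*$ for an isometry $J$. The encoded
message passes through a noise channel $\cN$ and then through a decoder $\cD$.
The loss on an input $\psi$ is
\begin{equation}\label{In.1}
\ell(\cD\cN\cE,\psi)
=1-\bra{\psi}\,(\id\otimes\cD\cN\cE)(\ket{\psi}\bra{\psi})\,\ket{\psi}\,,
\end{equation}
where $\psi$ is a unit vector in the tensor product of a reference space and
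$H_0$. When the noise is only known to lie in a family $\cQ$, the quality of
the code is described by the robust risk
\begin{equation}\label{In.2}
\cR(\cE,\cQ)=\min_{\cD}\ \sup_{\cN\in\cQ}\ \sup_{\psi}\ \ell(\cD\cN\cE,\psi)\,.
\end{equation}
We write $\cR(\cE,\cN)$ if the family consists of one channel.

Two kinds of noise are of interest here. An erasure removes some sites and
tells the decoder which ones. A general error acts on sites whose positions are
not disclosed. We ask how many general errors a code must correct, given only
its risk under erasures.

For exact codes the answer follows from the conditions of Knill and Laflamme
\cite{KnLa}: correcting $2t$ erasures is the same as correcting $t$ errors
(see Grassl, Beth and Pellizzari \cite{GrBePe}). The notion of code distance
rests on this fact. Approximate codes were introduced by Leung, Nielsen, Chuang
and Yamamoto \cite{LeNiChYa}, and criteria for approximate correction of a
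fixed channel were found by Schumacher and Westmoreland \cite{ScWe} and by
B\'eny and Oreshkov \cite{BeOr}. In 2005 Cr\'epeau, Gottesman and Smith
\cite{CrGoSm} constructed approximate codes which correct almost $n/2$ errors,
although no code corrects $n/2$ erasures (see also \cite{BeGoGu}). They
concluded that the link between errors and erasures breaks down, and doubted
that approximate codes have a sensible distance. The same question is raised by
Ma, Tan and Wright \cite{MaTaWr}.

These constructions rule out the passage from $t$ errors to $2t$ erasures. They
leave open the passage from erasures to errors. This is the direction needed in
applications, since the guarantees for many approximate codes are stated in
terms of erasures (see, for example, \cite{Be,Fa,YiYeGoLi}). The closest earlier
result is due to Elimelech, Albert and Barg \cite{ElAlBa1}. They proved that
approximate correction of $2t$ erasures implies approximate correction of $t$
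errors, with a square root loss and with a dimension dependent constant which
can grow with the size of the system. In \cite{ElAlBa2} they obtained decoders
which do not depend on the noise channel. A constant growing with $n$ gives no
conclusion for codes whose erasure risk vanishes slowly.

Our aim is to find the optimal conversion. We prove a non-asymptotic inequality
in which the size of the system enters only through the fraction of sites that
can be erased, and we construct codes which attain its exponent. The outcome is
the rule
$$
2t\approx\min\left\{s,\ \frac{\ln(1/\delta)}{\ln(n/s)}\right\}
$$
for a code which tolerates $s$ erasures with risk $\delta$. For $\delta=0$ this
is the exact rule. We also find the precise condition on the decay of the
erasure risk under which an erasure threshold forces an error threshold. For
stabilizer codes with checks of bounded weight and at least logarithmic
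distance, both thresholds are known to be positive \cite{DuKoPr}. No such
structure is assumed below.

The main tool is statistical. Every quantity observed by the environment of
$t$ errors has an unbiased estimator which uses only a random set of erased
sites. The second moment of this estimator depends on the sampling variables
only through their means and variances, and can therefore be bounded without
any reference to the dimension.

Section~\ref{sec:No} specifies the noise families and Section~\ref{sec:Mr}
states the results. The estimator is studied in Section~\ref{sec:Un} and
applied to the upper bound in Section~\ref{sec:Pr}. Sections~\ref{sec:Lo}
and~\ref{sec:Th} deal with the lower bound and with thresholds. Technical
lemmas are collected in the Appendix.

\section{Noise models}\label{sec:No}

An operator on $H$ is called $k$-local if it is a sum of operators, each of
which acts as the identity on all but at most $k$ sites. The same term is used
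for operators on $A\otimes H$, with no restriction on their action on the
auxiliary space $A$.

The family $\cQ_t$ of errors of weight $t$ consists of all channels on $H$
whose Kraus operators are $t$-local. This is the usual error model of the exact
theory, and it is the one adopted in \cite{ElAlBa1,MaTaWr}. The family $\cQ_t$
is convex and contains every channel acting on at most $t$ sites.

The erasure of a set $T\subseteq\{1,\ldots,n\}$ is the partial trace $\Tr_T$.
The channel $\mathrm{Er}_\ve$, $0<\ve<1$, erases the sites independently with
probability $\ve$ and reports the erased set. We put
\begin{equation}\label{No.1}
\delta_s(\cE)=\max_{|T|\le s}\,\cR(\cE,\Tr_T)
\quad\mbox{and}\quad
\overline{\delta}_\ve(\cE)=\cR(\cE,\mathrm{Er}_\ve)\,.
\end{equation}

The family $\cS_p$ of local stochastic noise of strength $p$ consists of the
mixtures $\sum_S\pi(S)\,\cN_S$, where the channel $\cN_S$ acts only on the
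sites in $S$ and
\begin{equation}\label{No.2}
\pi\{S\,:\,S\supseteq U\}\le p^{|U|}\quad\mbox{for every set } U\,.
\end{equation}
For qubits an example is the dephasing channel $\cZ_p$, which applies the Pauli
matrix $Z$ to each site independently with probability $p$.

\section{Main results}\label{sec:Mr}

We begin with the upper bound. It holds for every code, isometric or not.

\begin{theorem}\label{Th.1}
Let $\cE$ be a code on $n$ sites and let $t\ge1$. Then, for any $0<\ve<1$,
\begin{equation}\label{Mr.1}
\cR(\cE,\cQ_t)\le 6\left(\frac{20}{\ve}\right)^{t}
\sqrt{\overline{\delta}_\ve(\cE)}\,,
\end{equation}
and, for any $2t\le s\le n$,
\begin{equation}\label{Mr.2}
\cR(\cE,\cQ_t)\le 6\left(\frac{5000\,n}{s}\right)^{t}\sqrt{\delta_s(\cE)}\,.
\end{equation}
\end{theorem}
\noindent Section~\ref{sec:Pr} contains the proof.

\begin{remark}
Suppose that a sequence of codes tolerates a fixed fraction of erasures with a
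risk tending to zero, however slowly. By Theorem~\ref{Th.1} it corrects an
unbounded number of general errors with vanishing risk. The decoder needs no
information about the noise. Its existence is proved by a minimax argument, and
nothing is claimed about its running time.
\end{remark}

\subsection{Optimality}

The next result shows that the exponent $t$ in \eqref{Mr.2} cannot be replaced
by anything smaller than $t-1$.

\begin{theorem}\label{Th.2}
Let $s$ and $w$ be integers with $1\le s\le n/40$ and $1\le w\le n/20$. In each
of the following cases there is a subspace code $\cE$ on $n$ sites, encoding
one qubit, with $\cR(\cE,\cQ_t)\ge1/2$.
\begin{itemize}
\item[\rm(a)] All sites but one are qubits, $t=\lceil w/2\rceil+1$ and
$\delta_s(\cE)\le(20s/n)^w$.
\item[\rm(b)] All sites are qubits, $t=\lceil w/2\rceil+w$ and
$\delta_s(\cE)\le(20s/n)^w$.
\item[\rm(c)] All sites are qubits, $t=\lceil w/2\rceil+2$ and
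$\delta_s(\cE)\le(20s/n)^w+40/\sqrt n$.
\end{itemize}
In the cases {\rm(a)} and {\rm(b)} one has $\delta_s(\cE)=0$ if $w>s$.
\end{theorem}

For $0<\delta\le1/4$, denote by $\tau(n,s,\delta)$ the largest $t\ge0$ such that
every code on $n$ sites with $\delta_s(\cE)\le\delta$ satisfies
$\cR(\cE,\cQ_t)\le1/4$. The two theorems determine this number.

\begin{corollary}\label{Co.1}
For $1\le s\le n/40$ and $0<\delta\le1/4$,
\begin{equation}\label{Mr.3}
\min\left\{s,\frac{\ln\frac{1}{576\,\delta}}{\ln\frac{5000\,n}{s}}\right\}-2
\ \le\ 2\,\tau(n,s,\delta)\ \le\
\min\left\{s,\frac{\ln\frac1\delta}{\ln\frac{n}{20\,s}}\right\}+2\,.
\end{equation}
In particular, $2\,\tau(n,s,\delta)\sim\min\{s,\ \ln(1/\delta)/\ln(n/s)\}$
whenever this minimum and $n/s$ both tend to infinity.
\end{corollary}
\noindent Theorem~\ref{Th.2} and Corollary~\ref{Co.1} are proved in
Section~\ref{sec:Lo}.

\begin{remark}
Little is gained by restricting the definition of $\tau$ to subspace codes on
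qubits. By the case (b), the upper bound in \eqref{Mr.3} then holds with the
minimum multiplied by $3$. By the case (c), if $\delta$ and $s/n$ are fixed and
$n$ is large, it holds with $+4$ in place of $+2$.
\end{remark}

\subsection{Thresholds}

The noise used in Theorem~\ref{Th.2} is chosen adversarially and acts
coherently across the error locations. Independent noise of a constant rate is
the subject of the last result.

\begin{theorem}\label{Th.3}
{\rm(i)} Let $\cE_n$ be codes on $n$ sites with
$\overline{\delta}_\ve(\cE_n)\le e^{-cn}$ for some $c>0$ and $0<\ve<1$. Then
there is $p>0$, depending only on $c$ and $\ve$, such that $\cR(\cE_n,\cS_p)$
tends to zero exponentially fast.

{\rm(ii)} Let $0<\gamma_n<1$ be any sequence with $n^{-1}\ln\gamma_n\to0$. Then
there are subspace codes $\cE_n$, encoding one qubit into $n$ qubits, such that
for every $0<\ve<1/2$
\begin{equation}\label{Mr.4}
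\overline{\delta}_\ve(\cE_n)\le\gamma_n\quad\mbox{for all large } n\,,
\end{equation}
while for every $0<p\le1/2$
\begin{equation}\label{Mr.5}
\liminf_{n\to\infty}\,\cR(\cE_n,\cZ_p)\ge\frac12\,.
\end{equation}
\end{theorem}
\noindent This result is established in Section~\ref{sec:Th}. Recall that, by
the no-cloning theorem, an erasure threshold cannot exceed $1/2$.

\section{Unbiased estimation of local observables}\label{sec:Un}

Throughout this section $T$ is a random set which contains each site
independently with probability $\ve$, and $A$ is an arbitrary finite
dimensional space. We use an operator version of the Horvitz--Thompson
estimator \cite{HoTh}. Such estimators were applied to bounded polynomials by
Aaronson and Ambainis \cite{AaAm}. Chebyshev polynomials are a familiar tool
for related questions on classical secret sharing (see \cite{BoMaThWi}).

\begin{proposition}\label{Pr.1}
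Let $k\ge1$ and let $O$ be a self-adjoint $k$-local operator on $A\otimes H$
with $\|O\|\le1$. There are self-adjoint operators $O_T$, acting only on $A$
and the sites in $T$, such that $\E\,O_T=O$ and
\begin{equation}\label{Un.1}
\|\E\,O_T^2\|\le(20/\ve)^k\,.
\end{equation}
If $k\le s\le n$ and $\ve=s/(4n)$, one can instead choose such operators with
$\E\,O_T=O$,
\begin{equation}\label{Un.2}
O_T=0\ \mbox{ for }\ |T|>s
\quad\mbox{and}\quad
\|\E\,O_T^2\|\le(5000\,n/s)^k\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi_i(X)=I_i\otimes\Tr_i X/\dim H_i$. These maps are commuting unital
completely positive projections. For $y\in\mathbb R^n$ define
\begin{equation}\label{Un.3}
G(y)=\prod_{i=1}^n\big(y_i\,\id+(1-y_i)\Phi_i\big)(O)
=\sum_S O^S\prod_{i\in S}y_i\,,
\end{equation}
where
$$
O^S=\prod_{i\in S}(\id-\Phi_i)\prod_{i\notin S}\Phi_i\,(O)\,.
$$
The operator $O^S$ is self-adjoint and acts only on $A$ and $S$. The map
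$\id-\Phi_i$ annihilates every operator which is the identity on the site $i$.
Therefore $O^S=0$ for $|S|>k$, and $G$ has degree at most $k$. Also
$G(1,\ldots,1)=O$.

For $y\in[0,1]^n$ the map applied to $O$ in \eqref{Un.3} is unital and
completely positive, so $\|G(y)\|\le1$. Now let $u\ge1$ and
$\max_i|2y_i-1|\le u$. The point with the coordinates $1/2+z(y_i-1/2)/u$
belongs to $[0,1]^n$ for $-1\le z\le1$ and equals $y$ for $z=u$. Applying
Lemma~\ref{Le.A1} to $\bra{\xi}G\ket{\xi}$ along this line, for every unit
vector $\xi$, we obtain
\begin{equation}\label{Un.4}
\|G(y)\|\le(2u)^k\,.
\end{equation}

Put $Y_i=\Chi_{\{i\in T\}}/\ve$. These variables are independent, with mean $1$
and variance $v=1/\ve-1$. Let $Y_i'$ be independent variables taking the values
$1\pm\sqrt v$ with equal probabilities. If an operator valued polynomial $P$ is
affine in each variable, then $P^2$ has degree at most two in each variable,
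and consequently
\begin{equation}\label{Un.5}
\E\,P(Y)^2=\E\,P(Y')^2\,.
\end{equation}

Set $O_T=G(Y)$. This operator acts only on $A$ and $T$, and $\E\,O_T=O$. By
\eqref{Un.5}, by \eqref{Un.4} with $u=1+2\sqrt v$ and by the Cauchy--Schwarz
inequality,
$$
\|\E\,O_T^2\|\le(2+4\sqrt v)^{2k}\le\big(20(1+v)\big)^k=(20/\ve)^k\,.
$$

We turn to \eqref{Un.2}. For $0\le j\le k$, let $q_j$ be the probability that a
binomial variable with parameters $(n-j,\ve)$ does not exceed $s-j$. Then
$$
\P(S\subseteq T,\ |T|\le s)=\ve^j q_j\quad\mbox{for}\quad|S|=j\,.
$$
If $s\ge2k$, Markov's inequality gives $q_j\ge1/2$. If $s<2k$, then
$q_j\ge(1-\ve)^n\ge4^{-\ve n}=2^{-s/2}$. In both cases $q_j\ge2^{-k}$. Denote by
$G_j$ the homogeneous part of $G$ of degree $j$ and set
$$
\widetilde G=\sum_{j=0}^k q_j^{-1}G_j\,,\qquad
O_T=\Chi_{\{|T|\le s\}}\,\widetilde G(Y)\,.
$$
Then $\E\,O_T=O$ and, by \eqref{Un.5},
$\E\,O_T^2\le\E\,\widetilde G(Y)^2=\E\,\widetilde G(Y')^2$.

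Let $y$ be a value of $Y'$. For $-1\le z\le1$, the bound \eqref{Un.4} with
$u=3+2\sqrt v$ yields
$$
\|G(zy)\|\le(6+4\sqrt v)^k\le(52/\ve)^{k/2}\,.
$$
The numbers $\bra{\xi}G_j(y)\ket{\xi}$ are the coefficients of the polynomial
$z\mapsto\bra{\xi}G(zy)\ket{\xi}$. Thus Lemma~\ref{Le.A1} gives
$$
\|\widetilde G(y)\|^2\le4^k\,(1+\sqrt2)^{2k}\,(52/\ve)^k
\le(1248/\ve)^k\le(5000\,n/s)^k\,,
$$
and \eqref{Un.2} follows.
\end{proof}

Let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the fidelity and let
$d=\sqrt{2-2F}$ be the Bures distance. We use the following standard facts
\cite[Chapter~3]{Wa}. By Uhlmann's theorem, $F$ is the largest overlap and $d$
is the least distance between purifications of the two states. The function $d$
is a metric. It does not increase under partial traces and is not changed by
adjoining the same state to both arguments. Finally,
$1-F(\rho,\sigma)\le\|\rho-\sigma\|_1/2$. Marginals of a state are indicated by
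subscripts.

\begin{proposition}\label{Pr.2}
Let $O=\E\,O_T$, where $O_T$ is self-adjoint, acts only on $A$ and $T$, and
$\|\E\,O_T^2\|\le\kappa^2$. Then, for any states $\rho$ and $\sigma$ on
$A\otimes H$,
\begin{equation}\label{Un.6}
|\Tr\,(\rho-\sigma)O|\le
2\kappa\,\Big(\E\,\Chi_{\{O_T\ne0\}}\,d^2(\rho_{AT},\sigma_{AT})\Big)^{1/2}\,.
\end{equation}
\end{proposition}

\begin{proof}
For each $T$ choose purifications $\alpha$ and $\beta$ of $\rho_{AT}$ and
$\sigma_{AT}$ with $\|\alpha-\beta\|=d(\rho_{AT},\sigma_{AT})$. Then
\begin{align*}
|\Tr\,(\rho-\sigma)O_T|
&=|\mathrm{Re}\,\bra{\alpha-\beta}O_T\ket{\alpha+\beta}|\\
&\le d(\rho_{AT},\sigma_{AT})
\left(\sqrt{\Tr\,\rho\,O_T^2}+\sqrt{\Tr\,\sigma\,O_T^2}\right).
\end{align*}
It remains to average over $T$ and to apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem~\ref{Th.1}}\label{sec:Pr}

We rely on the decoupling principle \cite{BeOr,ScWe}: a message is recoverable
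when its reference is almost independent of the environment. Both bounds are
proved together. For \eqref{Mr.1} put $\kappa=(20/\ve)^t$ and
$\delta=\overline{\delta}_\ve(\cE)$. For \eqref{Mr.2} put $\ve=s/(4n)$,
$\kappa=(5000\,n/s)^t$ and $\delta=\delta_s(\cE)$.

The set of decoders is convex and compact, and the loss \eqref{In.1} is affine
in the decoder. By compactness it is enough to find one decoder with loss at
most $6\kappa\sqrt\delta$ on any finite list of pairs
$(\cN_j,\psi_j)_{1\le j\le m}$ with $\cN_j\in\cQ_t$. By the minimax theorem it
is enough to show that, for any probability vector $(\lambda_j)$, there is a
decoder $\cD$ with
\begin{equation}\label{Pr.a}
\sum_{j=1}^m\lambda_j\,\ell(\cD\cN_j\cE,\psi_j)\le6\kappa\sqrt\delta\,.
\end{equation}

We may assume that all $\psi_j$ have the same reference space. Let $M$ be its
tensor product with $\mathbb C^m$ and put
$$
\Psi=\sum_{j=1}^m\sqrt{\lambda_j}\,\ket j\otimes\psi_j\ \in M\otimes H_0\,.
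$$
Let $J:H_0\to B\otimes H$ be an isometric dilation of $\cE$. Denote by $\rho$
the pure state $J\Psi$ on $M\otimes B\otimes H$, and set
$$
\sigma=\rho_M\otimes\rho_{BH}\,,\qquad A=M\otimes B\,.
$$

First we show that these states are close on the erased sites. Suppose that a
decoder for $\Tr_T$ has loss $\eta_T$ on the input $\Psi$. Apply its isometric
dilation to $J\Psi$. The resulting unit vector has overlap $\sqrt{1-\eta_T}$
with some product $\Psi\otimes g$, where $g$ is a unit vector of the system
formed by $B$, the sites in $T$ and the environment of the decoder. The
dilation does not act on $M$, $B$ or $T$. Therefore
$$
d(\rho_{MBT},\rho_M\otimes g_{BT})\le\sqrt{2\eta_T}\,,\qquad
d(\rho_{BT},g_{BT})\le\sqrt{2\eta_T}\,,
$$
and the triangle inequality gives
\begin{equation}\label{Pr.b}
d^2(\rho_{AT},\sigma_{AT})\le8\,\eta_T\,.
\end{equation}
In the setting of \eqref{Mr.1} the erasure decoders can be chosen so that
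$\E\,\eta_T\le\delta$. In the setting of \eqref{Mr.2} they can be chosen so
that $\eta_T\le\delta$ whenever $|T|\le s$. In either case
Propositions~\ref{Pr.1} and~\ref{Pr.2} with $k=2t$ show that
\begin{equation}\label{Pr.c}
|\Tr\,(\rho-\sigma)O|\le2\kappa\sqrt{8\delta}
\end{equation}
for every self-adjoint $2t$-local operator $O$ on $A\otimes H$ with
$\|O\|\le1$.

Next we pass to the environment $E$ of the noise. Let $(K_{j,a})_a$ be
$t$-local Kraus operators of $\cN_j$ and define the isometries
$$
V_j=\sum_a K_{j,a}\otimes\ket a_E\,,\qquad
V=\sum_{j=1}^m\ket j\bra j\otimes V_j\,.
$$
Let $\rho'$ and $\sigma'$ be the marginals of $V\rho V^*$ and $V\sigma V^*$ on
$A\otimes E$. If $\Pi$ is a self-adjoint operator on $A\otimes E$ with
$\|\Pi\|\le1$, then $O=V^*\Pi V$ has norm at most one. It is a sum of terms
$X\otimes K_{j,a}^*K_{j',a'}$ with $X$ acting on $A$, so it is $2t$-local.
Taking the supremum over $\Pi$ in \eqref{Pr.c}, we get
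\begin{equation}\label{Pr.d}
1-F(\rho',\sigma')\le\tfrac12\,\|\rho'-\sigma'\|_1\le\kappa\sqrt{8\delta}\,.
\end{equation}

Finally we construct the decoder. Let $M'$ be a copy of $M$. The vectors
$$
\alpha=VJ\Psi\,,\qquad
\beta=V\big(\Psi_{MH_0}\otimes(J\Psi)_{M'BH}\big)
$$
purify $\rho'$ and $\sigma'$, the purifying spaces being $H$ and
$H_0\otimes M'\otimes H$. By Uhlmann's theorem there is an isometry
$W:H\to H_0\otimes M'\otimes H$ with
$|\langle\beta|W\alpha\rangle|=F(\rho',\sigma')$. Put
$\cD(X)=\Tr_{M'H}\,WXW^*$. The projector
$$
Q=\sum_{j=1}^m\ket j\bra j\otimes\ket{\psi_j}\bra{\psi_j}
$$
on $M\otimes H_0$ commutes with $V$ and fixes $\Psi$, whence $Q\beta=\beta$.
It follows that
$$
1-\sum_{j=1}^m\lambda_j\,\ell(\cD\cN_j\cE,\psi_j)
=\|QW\alpha\|^2\ge F^2(\rho',\sigma')\,.
$$
Since $1-F^2\le2(1-F)$ and $2\sqrt8<6$, the inequality \eqref{Pr.d} implies
\eqref{Pr.a}. \qed

\section{Lower bound}\label{sec:Lo}

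\subsection{Codes generated by two distributions}

Let $\mu_0$ and $\mu_1$ be two distributions of a string
$x=(x_1,\ldots,x_{n_0})$ with letters in finite alphabets. Let $\Gamma$ be the
encoding isometry of a stabilizer code on $N=n-n_0$ qubits, with enough message
qubits to store a bit $b$ and a point $x$ of the support of $\mu_0+\mu_1$. We
encode one qubit by
\begin{equation}\label{Lo.1}
J\ket b=\sum_x\sqrt{\mu_b(x)}\ \ket x\otimes\Gamma\ket{b,x}\,,\qquad b=0,1\,.
\end{equation}
The first $n_0$ sites, which hold the letters of $x$, are called exposed.
Binary letters are written as $\pm1$, so that $Z\ket{\pm1}=\pm\ket{\pm1}$. We
denote by $\mu_b^S$ the marginal of $\mu_b$ on a set $S$, by $\TV$ the total
variation distance, and by
$F(\mu,\nu)=\sum_x\sqrt{\mu(x)\nu(x)}$ the fidelity of two distributions. Recall
that
\begin{equation}\label{Lo.2}
1-F\le\TV\le\sqrt{2(1-F)}\,.
\end{equation}

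\begin{proposition}\label{Pr.3}
Let $S$ be the set of exposed sites in $T$, and suppose that $\Gamma$ corrects
the erasure of $T\setminus S$ exactly. Then the code \eqref{Lo.1} satisfies
$\cR(\cE,\Tr_T)\le\TV(\mu_0^S,\mu_1^S)$.
\end{proposition}

\begin{proof}
The decoder first restores the register $\ket{b,x}$. The vectors
$$
\sum_{x\,:\,x_S=u}\sqrt{\mu_b(x)/\mu_b^S(u)}\ \ket{x_{S^c}}\otimes\ket{b,x}\,,
$$
indexed by the pairs $(b,u)$ with $\mu_b^S(u)>0$, are orthonormal and belong to
the system held by the decoder. It maps them to $\ket b\otimes\ket u$. Together
with the erased exposed sites, the message $\ket b$ has now become
$$
\ket b\otimes\sum_u\sqrt{\mu_b^S(u)}\ \ket u\otimes\ket u\,.
$$
Discarding everything except the first qubit multiplies the off-diagonal
entries of the message by $F=F(\mu_0^S,\mu_1^S)$. This is the channel which
applies $Z$ with probability $(1-F)/2$. Its loss is at most $(1-F)/2$, and
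\eqref{Lo.2} completes the proof.
\end{proof}

\begin{proposition}\label{Pr.4}
Let $\cE$ be a subspace code with an isometry $J$ encoding one qubit, and let
$V$ be an isometric dilation of a channel $\cN$. Suppose that a projector $\Pi$
on the environment satisfies
$$
\|\Pi\,VJ\ket0\|^2\le\eta\quad\mbox{and}\quad\|(I-\Pi)\,VJ\ket1\|^2\le\eta\,.
$$
Then $\cR(\cE,\cN)\ge1/2-\sqrt\eta$.
\end{proposition}

\begin{proof}
Put $\phi_b=VJ\ket b$. Then
$$
\cN\cE(\ket0\bra1)=\Tr_E\big(\Pi\ket{\phi_0}\bra{\phi_1}\Pi\big)
+\Tr_E\big((I-\Pi)\ket{\phi_0}\bra{\phi_1}(I-\Pi)\big)\,,
$$
and each term has trace norm at most $\sqrt\eta$. A channel does not increase
the trace norm. So, for the maximally entangled input $\psi$ and any decoder,
$$
1-\ell(\cD\cN\cE,\psi)
=\frac14\sum_{a,b=0}^1\bra a\,\cD\cN\cE(\ket a\bra b)\,\ket b
\le\frac12+\sqrt\eta\,.\eqno\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{Th.2}}

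The bit $b$ will be the parity of $w$ exposed letters, whose positions are
recorded in an address. The noise reads the address by the method of Bernstein
and Vazirani \cite{BeVa} and then the parity by the method of Deutsch (see
\cite{ClEkMaMo}). Hadamard encoded addresses were used in query complexity by
Ambainis and de Wolf \cite{AmWo}.

Let $L$ be the largest power of two with $wL\le n/10$. Then $L\ge2$ and
$wL>n/20$. We take $wL$ data qubits, arranged in $w$ rows of length $L$. Each
element $r$ of a finite set of addresses determines a set $I(r)$ which contains
one data position from each row. Under $\mu_b$ the address $r$ is uniform.
Given $r$, the data letters are uniform subject to
$$
\prod_{i\in I(r)}x_i=(-1)^b\,.
$$
The remaining exposed sites hold a word $c(r)$ depending only on the address.
In each case we specify self-adjoint $h$-local operators $Q_r$ on these sites
such that
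\begin{equation}\label{Lo.3}
\sum_r Q_r^2=I\quad\mbox{and}\quad
Q_r\ket{c(r')}=\Chi_{\{r=r'\}}\,\ket{c(r')}\,.
\end{equation}

In the case (a) the address is $r=(r_1,\ldots,r_w)\in\{1,\ldots,L\}^w$, and
$I(r)$ contains the position $r_j$ of the row $j$. The word $c(r)=r$ occupies
one site of dimension $L^w$. Here $Q_r=\ket r\bra r$ and $h=1$.

For the other cases we use the Hadamard word
$((-1)^{a\cdot u})_{u\in\mathbb F_2^l}$ of a vector $a\in\mathbb F_2^l$, which
occupies $2^l$ qubits. The $1$-local operators
$$
2^{-l}\sum_{u\in\mathbb F_2^l}(-1)^{a\cdot u}Z_u\,,\qquad a\in\mathbb F_2^l\,,
$$
satisfy \eqref{Lo.3} for these words, by the orthogonality of characters. In
the case (b) the addresses and the sets $I(r)$ are the same as in (a), and
$c(r)$ consists of the Hadamard words of $r_1,\ldots,r_w$. Taking tensor
products we get \eqref{Lo.3} with $h=w$.

In the case (c) let $L'$ be the largest power of two not exceeding $n/20$. The
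address is a pair $r\in\{1,\ldots,L'\}^2$, stored as two Hadamard words, so
that $h=2$. Choose the sets $I(r)$ independently and uniformly. For a set $S$
of data positions, let $S_j$ be its part in the row $j$. By Hoeffding's
inequality \cite{Ho}, the fraction of addresses with $I(r)\subseteq S$ exceeds
$\prod_j(|S_j|/L)+\sqrt n/L'$ with probability at most $e^{-2n}$. There are
fewer than $2^n$ sets $S$. We fix a choice for which this happens for none of
them, and note that $\sqrt n/L'<40/\sqrt n$.

In all three cases $n_0\le n/5$, and there are at most $2^{n/20}$ addresses.
Thus $\Gamma$ has to store at most $1+3n/20\le N/3$ qubits. By
Lemma~\ref{Le.A2} it can be chosen to correct any $\lfloor N/10\rfloor\ge s$
erasures.

Let $S$ be a set of at most $s$ exposed sites. Given an address with
$I(r)\not\subseteq S$, the data letters in $S$ are uniform for both values of
$b$. Consequently $\TV(\mu_0^S,\mu_1^S)\le\P(I(r)\subseteq S)$. In the cases
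(a) and (b) this probability equals
$$
\prod_{j=1}^w\frac{|S_j|}{L}\le\left(\frac{s}{wL}\right)^w
\le\left(\frac{20\,s}{n}\right)^w ,
$$
and it vanishes if $w>s$. In the case (c) it is larger by at most $40/\sqrt n$.
Proposition~\ref{Pr.3} gives the stated bounds on $\delta_s(\cE)$.

To define the noise, split $I(r)$ into two parts $I'(r)$ and $I''(r)$ of size
at most $\lceil w/2\rceil$, and put
$$
K_{r,\pm}=Q_r\otimes\frac12
\Big(\prod_{i\in I'(r)}Z_i\ \pm\prod_{i\in I''(r)}Z_i\Big)\,.
$$
These operators are self-adjoint and $(h+\lceil w/2\rceil)$-local, and
$K_{r,+}^2+K_{r,-}^2=Q_r^2$. By \eqref{Lo.3} they are the Kraus operators of a
channel in $\cQ_t$. Moreover $K_{r,-}J\ket0=0$ and $K_{r,+}J\ket1=0$ for every
$r$. Proposition~\ref{Pr.4}, with $\eta=0$ and the projector onto the labels
$(r,-)$, shows that $\cR(\cE,\cQ_t)\ge1/2$. \qed

\subsection{Proof of Corollary~\ref{Co.1}}

Denote the minima on the left and on the right of \eqref{Mr.3} by $m_1$ and
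$m_2$. The family $\cQ_0$ contains only the identity channel, so
$\cR(\cE,\cQ_0)\le\delta_s(\cE)$ and $\tau\ge0$. If $t=\lfloor m_1/2\rfloor\ge1$,
then $2t\le s$ and the right side of \eqref{Mr.2} is at most $1/4$ whenever
$\delta_s(\cE)\le\delta$. This proves the lower bound. For the upper bound we
apply Theorem~\ref{Th.2}(a) with
$$
w=\min\left\{s+1,\
\left\lceil\frac{\ln(1/\delta)}{\ln(n/(20s))}\right\rceil\right\}\le m_2+1\,.
$$
The resulting code has $\delta_s(\cE)\le\delta$, and therefore
$2\tau\le2\lceil w/2\rceil\le m_2+2$. \qed

\section{Proof of Theorem~\ref{Th.3}}\label{sec:Th}

\subsection{Exponential decay}

By \eqref{No.2}, a channel from $\cS_p$ affects more than $t$ sites with
probability at most $2^np^t$. Conditioned on the opposite event, it belongs to
$\cQ_t$. Since the loss is affine in the noise and does not exceed one,
$$
\cR(\cE_n,\cS_p)\le\cR(\cE_n,\cQ_t)+2^np^t\,.
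$$
Take $a=c/(4\ln(20/\ve))$, $t=\lceil an\rceil$ and $p=4^{-1/a}$. Then
\eqref{Mr.1} gives
$$
\cR(\cE_n,\cS_p)\le\frac{120}{\ve}\,e^{-cn/4}+2^{-n}\,,
$$
which proves (i).

\subsection{Subexponential decay}

For an even $L\ge4$, let $\nu_0$ and $\nu_1$ be the uniform distributions on
the sets
\begin{equation}\label{Th.a}
\Big\{x\in\{\pm1\}^L:\ \sum_i x_i=0\Big\}
\quad\mbox{and}\quad
\Big\{x\in\{\pm1\}^L:\ \Big|\sum_i x_i\Big|=2\Big\}\,.
\end{equation}
The construction exploits a gap between two orders of magnitude. On a randomly
erased part of such a block, the fidelity of the two distributions is
$1-O(L^{-2})$ (Lemma~\ref{Le.A4}). The environment of the dephasing channel
recognizes $\nu_1$ without error with probability at least $4p/L$
(Lemma~\ref{Le.A5}). We amplify this gap by repetition and by the coset coding
of Ozarow and Wyner \cite{OzWy}.

Choose even numbers $L=L_n\to\infty$ so slowly that
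$L^3(1+\ln(1/\gamma_n))=o(n)$, and put
$$
m=\lceil L^{3/2}\rceil\,,\qquad w=\lfloor n/L^3\rfloor\,,\qquad n_0=wmL\,.
$$
Then
\begin{equation}\label{Th.b}
n_0=o(n)\quad\mbox{and}\quad\frac{w}{1+\ln(1/\gamma_n)}\to\infty\,.
\end{equation}
Only large $n$ matter. Let $C_0\subset C\subset\mathbb F_2^w$ be the codes from
Lemma~\ref{Le.A3} and let $C_1=C\setminus C_0$. To sample from $\mu_b$, draw
$u$ uniformly from $C_b$. Then, independently for $j=1,\ldots,w$, draw a group
of $m$ independent blocks with the distribution $\nu_{u_j}$. Let $\cE_n$ be the
code \eqref{Lo.1}, where $\Gamma$ is given by the second part of
Lemma~\ref{Le.A2} with $k=n_0+1$ and $N=n-n_0$.

We check \eqref{Mr.4}. Fix $\ve<1/2$. Since $k=o(N)$, Hoeffding's inequality
and Lemma~\ref{Le.A2} show that $\Gamma$ fails on its erased sites with
probability at most $2^{-k}+e^{-c_1n}$ for large $n$, where $c_1=c_1(\ve)>0$.

Let $S$ be the set of erased exposed sites. Denote by $P_{j,0}$ and $P_{j,1}$
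the distributions of the erased letters of the group $j$ given $u_j=0$ and
$u_j=1$, and put $\theta_j=\TV(P_{j,0},P_{j,1})$. As functions of $S$, the
variables $\theta_j$ are independent and identically distributed. The fidelity
is multiplicative over independent blocks. So \eqref{Lo.2}, Jensen's inequality
and Lemma~\ref{Le.A4} give
$$
\theta:=\E\,\theta_j\le\sqrt{2\,c_0\,m/L^2}\ \longrightarrow\ 0\,.
$$
Following the reduction of Duc, Dziembowski and Faust \cite{DuDzFa}, write
$$
P_{j,a}=(1-\theta_j)\,P_j'+\theta_j\,P_{j,a}''\,,\qquad a=0,1\,,
$$
with a distribution $P_j'$ not depending on $a$. The erased letters can thus be
generated from the restriction of $u$ to a random set $U$, which is independent
of $u$ and contains each $j$ independently with probability $\theta_j$. If
$|U|\le w/10$, then no nonzero word of $C_0^\perp$ is supported in $U$, so this
restriction is uniform for both values of $b$. After averaging over $S$, the
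set $U$ contains each $j$ independently with probability $\theta$. Therefore,
for large $n$,
$$
\E\,\TV(\mu_0^S,\mu_1^S)\le\P(|U|>w/10)\le2^w\theta^{\,w/10}\le2^{-w}\,.
$$
Proposition~\ref{Pr.3} now yields
$\overline{\delta}_\ve(\cE_n)\le2^{-w}+2^{-k}+e^{-c_1n}$. In view of
\eqref{Th.b} and $k\ge w$, this is less than $\gamma_n$ for large $n$.

It remains to check \eqref{Mr.5}. The dephasing of one qubit has the dilation
$\ket a\mapsto\ket a\otimes\varphi_a$, $a=\pm1$, where
\begin{equation}\label{Th.c}
\varphi_a=\sqrt{1-p}\ e_0+a\sqrt p\ e_1
\end{equation}
and $e_0,e_1$ is an orthonormal basis of the environment. If the message is
$\ket b$, the environment of the exposed sites is in the mixture of the product
states $\bigotimes_i\varphi_{x_i}$ with the weights $\mu_b(x)$.

On each block we measure the projector from Lemma~\ref{Le.A5}. Put
$\widehat u_j=1$ if the outcome is positive for some block of the group $j$,
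and $\widehat u_j=0$ otherwise. Given $x$, the events
$\{\widehat u_j\ne u_j\}$ are independent, and each has probability at most
$\vartheta=\exp(-4pm/L)\to0$. The word of $C$ nearest to $\widehat u$ equals
$u$, and so reveals $b$, unless more than $w/20$ of these events occur. This
defines a projector on the environment which satisfies the assumption of
Proposition~\ref{Pr.4} with $\eta=2^w\vartheta^{\,w/20}\to0$. The relation
\eqref{Mr.5} follows. \qed

\appendix
\section{Appendix}

\subsection{Polynomials and random codes}

The three lemmas of this subsection are classical.

\begin{lemma}\label{Le.A1}
Let $f(z)=\sum_{j=0}^k a_jz^j$, $k\ge1$, be a real polynomial with $|f|\le1$ on
$[-1,1]$. Then $|f(u)|\le(2u)^k$ for $u\ge1$, and
$\sum_j|a_j|\le(1+\sqrt2)^k$.
\end{lemma}

\begin{proof}
Let $\mathsf T_k$ be the Chebyshev polynomials. We use two of their extremal
properties (see \cite[Chapter~2]{Ri}). The first is
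$|f(u)|\le\mathsf T_k(u)$ for $u\ge1$, and
$\mathsf T_k(u)\le(u+\sqrt{u^2-1})^k\le(2u)^k$. The second, due to V.~Markov,
bounds $|a_j|$ by the modulus of the coefficient of $z^j$ in $\mathsf T_k$ if
$k-j$ is even, and in $\mathsf T_{k-1}$ if $k-j$ is odd. Let $b_k$ be the sum
of the moduli of all coefficients of $\mathsf T_k$ and $\mathsf T_{k-1}$. Then
$b_1=2$, $b_2=4$, and the three-term recurrence gives
$b_{k+1}\le2b_k+b_{k-1}$. By induction $b_k\le(1+\sqrt2)^k$.
\end{proof}

\begin{lemma}[cf.\ \cite{CaRaShSl}]\label{Le.A2}
Let $1\le k\le N/3$. There is a stabilizer code encoding $k$ qubits into $N$
qubits which corrects any $\lfloor N/10\rfloor$ erasures. There is also such a
code which, for every $j\le\lfloor N/2\rfloor-k$, corrects the erasure of all
but a fraction $2^{-k}$ of the sets of size $j$.
\end{lemma}

\begin{proof}
Choose the stabilizer uniformly. A given Pauli operator other than the identity
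commutes with it with probability
$(2^{N+k}-1)/(2^{2N}-1)\le2^{k-N}$. A set is correctable if it supports no such
commuting operator. There are at most $2^{0.47N}$ sets of size at most $N/10$,
and so at most $3^{N/10}2^{0.47N}<2^{2N/3}$ Pauli operators of such weight.
The union bound proves the first claim. A given set of size
$j_0=\lfloor N/2\rfloor-k$ fails with probability at most
$4^{j_0}2^{k-N}\le2^{-k}$. Thus some code satisfies the second claim for
$j=j_0$. It then does so for all $j\le j_0$, since subsets of correctable sets
are correctable.
\end{proof}

\begin{lemma}[cf.\ \cite{CaSh}]\label{Le.A3}
For all large $w$ there are linear codes $C_0\subset C\subset\mathbb F_2^w$
with $\dim C=\dim C_0+1$, such that every nonzero word of $C$ or of $C_0^\perp$
has weight greater than $w/10$.
\end{lemma}

\begin{proof}
Choose the pair uniformly, with $\dim C_0=\lfloor w/2\rfloor$. Each of the
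spaces $C$ and $C_0^\perp$ contains a given nonzero word with probability at
most $2^{1-w/2}$. There are at most $2^{0.47w}$ words of weight at most $w/10$,
so the union bound applies.
\end{proof}

\subsection{Properties of the block distributions}

Here $\nu_0$ and $\nu_1$ are the uniform distributions on the sets
\eqref{Th.a}.

\begin{lemma}\label{Le.A4}
Let $S\subseteq\{1,\ldots,L\}$ contain each point independently with
probability $\ve\le1/2$. Then $\E\,F(\nu_0^S,\nu_1^S)\ge1-c_0/L^2$, where $c_0$
is an absolute constant.
\end{lemma}

\begin{proof}
We may assume that $L\ge32$. Put $r=L-|S|$. Since $\P(r<L/4)\le e^{-L/8}$, it
suffices to consider a fixed $S$ with $r\ge L/4$. All constants in $O(\cdot)$
below are absolute.

Let $D=\sum_{i\in S}x_i$. Given the sum of the whole block, the letters in $S$
form a sample without replacement, and the mean of $D$ lies in $[-2,2]$.
Hoeffding's inequality for such samples \cite{Ho} gives
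$$
\nu_b(|D|>2+y)\le2\,e^{-y^2/(2L)}\,,\qquad y>0\,,\quad b=0,1\,.
$$
Consequently $\E_{\nu_0}D^4=O(L^2)$, and the event $\Omega=\{|D|\le r/2\}$ has
probability $1-O(L^{-2})$ under both distributions.

Put $j=(r+D)/2$. Counting the completions of $x_S$ we find
$$
\nu_0^S(x_S)=\frac{\binom{r}{j}}{\binom{L}{L/2}}\,,\qquad
\nu_1^S(x_S)=\frac{\binom{r}{j-1}+\binom{r}{j+1}}{2\binom{L}{L/2+1}}\,.
$$
On $\Omega$ the first probability is positive, and the likelihood ratio is
$$
\Lambda=\frac{\nu_1^S(x_S)}{\nu_0^S(x_S)}
=\left(1+\frac2L\right)\left(1+\frac{2\,(D^2-r-2)}{(r+2)^2-D^2}\right).
$$
Thus $|\Lambda-1|=O((D^2+L)/L^2)$ on $\Omega$, and
$\E_{\nu_0}\Chi_\Omega(\Lambda-1)^2=O(L^{-2})$. The inequality
$2\sqrt\Lambda\ge1+\Lambda-(\Lambda-1)^2$ now leads to
$$
2F(\nu_0^S,\nu_1^S)\ge
\nu_0(\Omega)+\nu_1(\Omega)-\E_{\nu_0}\Chi_\Omega(\Lambda-1)^2
=2-O(L^{-2})\,.\eqno\qedhere
$$
\end{proof}

\begin{lemma}\label{Le.A5}
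Let $0<p\le1/2$ and $L\ge4$. For $x\in\{\pm1\}^L$ put
$\varphi_x=\bigotimes_i\varphi_{x_i}$, with the factors defined in
\eqref{Th.c}. There is a projector $\Pi$ such that $\Pi\varphi_x=0$ if
$\sum_i x_i=0$, and $\|\Pi\varphi_x\|^2\ge4p/L$ if $|\sum_i x_i|=2$.
\end{lemma}

\begin{proof}
Put $q=1-p$ and define an operator $X$ on one environment qubit by
$Xe_0=\sqrt{p/q}\ e_1$ and $Xe_1=\sqrt{q/p}\ e_0$. For $a=\pm1$ one has
$$
X\varphi_a=a\varphi_a\quad\mbox{and}\quad
\|X^*\varphi_a\|^2=\frac{p^2}{q}+\frac{q^2}{p}\le\frac1p\,.
$$
Therefore $X^*\varphi_a=a\varphi_a+\zeta_a$, where $\zeta_a\perp\varphi_a$ and
$\|\zeta_a\|^2\le1/p-1$.

Let $\Sigma=X_1+\cdots+X_L$, where $X_i$ is $X$ acting on the $i$th qubit, and
let $\Pi$ be the projector onto the range of $\Sigma^*$. With
$\lambda=\sum_i x_i$ we have $\Sigma\varphi_x=\lambda\varphi_x$. If
$\lambda=0$, then $\varphi_x$ lies in the kernel of $\Sigma$, so
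$\Pi\varphi_x=0$.

Suppose that $|\lambda|=2$. The vector $\Sigma^*\varphi_x$ is the sum of
$\lambda\varphi_x$ and of the $L$ vectors obtained from $\varphi_x$ by
replacing one factor $\varphi_{x_i}$ with $\zeta_{x_i}$. These summands are
mutually orthogonal, whence $\|\Sigma^*\varphi_x\|^2\le4+L(1/p-1)\le L/p$.
Since $\Sigma^*\varphi_x$ belongs to the range of $\Pi$,
$$
\|\Pi\varphi_x\|^2\ge
\frac{|\langle\Sigma^*\varphi_x|\varphi_x\rangle|^2}{\|\Sigma^*\varphi_x\|^2}
\ge\frac{4p}{L}\,.\eqno\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AaAm}
Aaronson, S. and Ambainis, A. (2018). Forrelation: a problem that optimally
separates quantum from classical computing. {\em SIAM J. Comput.} {\bf 47},
982--1038.

\bibitem{AmWo}
Ambainis, A. and de Wolf, R. (2014). How low can approximate degree and quantum
query complexity be for total Boolean functions? {\em Comput. Complexity}
{\bf 23}, 305--322.

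\bibitem{BeOr}
B\'eny, C. and Oreshkov, O. (2010). General conditions for approximate quantum
error correction and near-optimal recovery channels. {\em Phys. Rev. Lett.}
{\bf 104}, 120501.

\bibitem{Be}
Bergamaschi, T. (2023). Pauli manipulation detection codes and applications to
quantum communication over adversarial channels. arXiv:2304.06269.

\bibitem{BeGoGu}
Bergamaschi, T., Golowich, L. and Gunn, S. (2024). Approaching the quantum
Singleton bound with approximate error correction. {\em Proc. STOC 2024}.
arXiv:2212.09935.

\bibitem{BeVa}
Bernstein, E. and Vazirani, U. (1997). Quantum complexity theory.
{\em SIAM J. Comput.} {\bf 26}, 1411--1473.

\bibitem{BoMaThWi}
Bogdanov, A., Mande, N.S., Thaler, J. and Williamson, C. (2019). Approximate
degree, secret sharing, and concentration phenomena.
{\em Proc. APPROX/RANDOM 2019}.

\bibitem{CaRaShSl}
Calderbank, A.R., Rains, E.M., Shor, P.W. and Sloane, N.J.A. (1997). Quantum
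error correction and orthogonal geometry. {\em Phys. Rev. Lett.} {\bf 78},
405--408.

\bibitem{CaSh}
Calderbank, A.R. and Shor, P.W. (1996). Good quantum error-correcting codes
exist. {\em Phys. Rev. A} {\bf 54}, 1098--1105.

\bibitem{ClEkMaMo}
Cleve, R., Ekert, A., Macchiavello, C. and Mosca, M. (1998). Quantum algorithms
revisited. {\em Proc. R. Soc. Lond. A} {\bf 454}, 339--354.

\bibitem{CrGoSm}
Cr\'epeau, C., Gottesman, D. and Smith, A. (2005). Approximate quantum
error-correcting codes and secret sharing schemes. {\em Proc. EUROCRYPT 2005}.
arXiv:quant-ph/0503139.

\bibitem{DuDzFa}
Duc, A., Dziembowski, S. and Faust, S. (2014). Unifying leakage models: from
probing attacks to noisy leakage. {\em Proc. EUROCRYPT 2014}, 423--440.

\bibitem{DuKoPr}
Dumer, I., Kovalev, A.A. and Pryadko, L.P. (2015). Thresholds for correcting
errors, erasures, and faulty syndrome measurements in degenerate quantum codes.
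{\em Phys. Rev. Lett.} {\bf 115}, 050502.

\bibitem{ElAlBa1}
Elimelech, D., Albert, V.V. and Barg, A. (2026). Theory of approximate quantum
error correction and the error-set model. arXiv:2607.22995.

\bibitem{ElAlBa2}
Elimelech, D., Albert, V.V. and Barg, A. (2026). Universal recovery in
approximate quantum error correction. arXiv:2608.28962.

\bibitem{Fa}
Faist, P., Nezami, S., Albert, V.V., Salton, G., Pastawski, F., Hayden, P. and
Preskill, J. (2020). Continuous symmetries and approximate quantum error
correction. {\em Phys. Rev. X} {\bf 10}, 041018.

\bibitem{GrBePe}
Grassl, M., Beth, T. and Pellizzari, T. (1997). Codes for the quantum erasure
channel. {\em Phys. Rev. A} {\bf 56}, 33--38.

\bibitem{Ho}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. {\em J. Amer. Statist. Assoc.} {\bf 58}, 13--30.

\bibitem{HoTh}
Horvitz, D.G. and Thompson, D.J. (1952). A generalization of sampling without
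replacement from a finite universe. {\em J. Amer. Statist. Assoc.} {\bf 47},
663--685.

\bibitem{KnLa}
Knill, E. and Laflamme, R. (1997). Theory of quantum error-correcting codes.
{\em Phys. Rev. A} {\bf 55}, 900--911.

\bibitem{LeNiChYa}
Leung, D.W., Nielsen, M.A., Chuang, I.L. and Yamamoto, Y. (1997). Approximate
quantum error correction can lead to better codes. {\em Phys. Rev. A}
{\bf 56}, 2567--2573.

\bibitem{MaTaWr}
Ma, F., Tan, X. and Wright, J. (2025). Haar random codes attain the quantum
Hamming bound, approximately. arXiv:2510.07158.

\bibitem{OzWy}
Ozarow, L.H. and Wyner, A.D. (1984). Wire-tap channel II.
{\em AT\&T Bell Lab. Tech. J.} {\bf 63}, 2135--2157.

\bibitem{Ri}
Rivlin, T.J. (1990). {\em Chebyshev Polynomials}, 2nd ed. Wiley, New York.

\bibitem{ScWe}
Schumacher, B. and Westmoreland, M.D. (2002). Approximate quantum error
correction. {\em Quantum Inf. Process.} {\bf 1}, 5--12.

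\bibitem{Wa}
Watrous, J. (2018). {\em The Theory of Quantum Information}. Cambridge
University Press.

\bibitem{YiYeGoLi}
Yi, J., Ye, W., Gottesman, D. and Liu, Z.-W. (2024). Complexity and order in
approximate quantum error-correcting codes. {\em Nature Physics} {\bf 20},
1798--1803.

\end{thebibliography}

\end{document}
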